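\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\large\bf Probability density of determinants of elliptic random matrices.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} The probability density of the determinant is found for real, complex and quaternion gaussian matrices of any order whose hermitian and antihermitian parts have arbitrary positive variances. It is a series of Meijer G-functions, and its Mellin transform is a product of gamma functions and at most two explicit Toeplitz determinants. For large order we obtain a central limit theorem and the crossover at weak non-hermiticity.

\section{Introduction and results.}

We take an $n\times n$ matrix $X$ of real numbers, complex numbers or real quaternions ($\beta=1,2,4$), with probability density proportional to $\exp(-\tr X^\dagger X)$, and form
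\begin{equation}
A=\sqrt{1+\tau}\;\frac{X+X^\dagger}{2}+\sqrt{1-\tau}\;\frac{X-X^\dagger}{2},\qquad -1\le\tau\le1 .
\end{equation}
This is the elliptic ensemble \cite{ell}. Its elements are independent for $\tau=0$, and it is the gaussian orthogonal, unitary or symplectic ensemble for $\tau=1$. We will find the law of $y=\det A$ for every $\tau$.

For $\tau=0$, Cicuta and Mehta \cite{cm} treated the three cases together. The density is one Meijer G-function, and $\langle|y|^s\rangle$ equals
\begin{equation}\label{M}
M(s)=\prod_{j=1}^n\frac{\Gamma((\beta j+s)/2)}{\Gamma(\beta j/2)} .
\end{equation}
For $\tau=1$ the complex case is solved in \cite{mn}, the real case in \cite{dl,bl}, and the quaternion case in \cite{mw}. For intermediate $\tau$ there are formulas for integer powers of the characteristic polynomial \cite{av}, large $n$ asymptotics of its integer absolute moments in the real case \cite{kiv}, and asymptotics for powers of order $n$ \cite{by}. We know of no earlier evaluation of the density, or of the moments of arbitrary order, for $0<|\tau|<1$.

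The method of \cite{cm} uses the singular values, whose joint density is no longer of Selberg type when $\tau\ne0$. We expand in Schur functions instead, using the averages of \cite{sk,fr}, and then sum the series.

A quaternion matrix $A$ has a $2n\times2n$ complex form $\hat A$. As in \cite{cm} its determinant is that of Dieudonn\'e, $y=(\det\hat A)^{1/2}\ge0$. Note that $\re\tr A^2=\frac12\tr\hat A^2$.

Until the last paragraph of the paper, $|\tau|<1$ and $\re s>-\beta$. Put
\[
\varphi_{a,b}(z)=(1+\tau z)^a(1+\tau/z)^b,\qquad D_m[f]=\det[f_{j-k}]_{j,k=0}^{m-1},\qquad D_0=1,
\]
where $f_k$ are the Laurent coefficients of $f$ in $|\tau|<|z|<1$. We write $D_m^{\rm out}$ when they are taken in $1<|z|<1/|\tau|$. Our results are the following three.

\medskip
\noindent{\bf I. The Mellin transform.} One has $\langle|y|^s\rangle=M(s)R_n(s)$, where
\begin{align}
R_n&=(1+\tau)^{s/2}\,D_m\big[\varphi_{\frac{s+1}2,\frac s2}\big], &&\beta=1,\ n=2m+1,\label{R1o}\\
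R_n&=D_m\big[(1-z)^{-1}\varphi_{\frac{s+1}2,\frac s2}\big], &&\beta=1,\ n=2m,\label{R1e}\\
R_n&=D_{\lceil n/2\rceil}\big[\varphi_{\frac{s-2}4,\frac s4}\big]\,D_{\lfloor n/2\rfloor}\big[\varphi_{\frac{s+2}4,\frac s4}\big], &&\beta=2,\label{R2}\\
R_n&=D_n\big[(1-z)\,\varphi_{\frac{s-2}4,\frac s4}\big], &&\beta=4.\label{R4}
\end{align}
For $\beta=1$ and odd $n$ the law of $y$ is symmetric. For $\beta=1$ and $n=2m$,
\begin{equation}\label{sign}
\langle|y|^s\sgn y\rangle=M(s)\,D^{\rm out}_m\big[(1-z)^{-1}\varphi_{\frac{s+1}2,\frac s2}\big].
\end{equation}
For $\beta=2$ the phase of $y$ is accounted for by (\ref{phase}) below.

Two consequences for real matrices may be noted. For odd $n$, the law of $y/\sqrt{1+\tau}$ is the same for $\tau$ and $-\tau$. For $n=2m$,
\begin{equation}\label{neg}
{\rm Prob}(y<0)=\frac{\sqrt{1+\tau}}2\sum_{k=0}^{m-1}\binom{2k}{k}\Big(-\frac\tau4\Big)^k .
\end{equation}

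\medskip
\noindent{\bf II. The density.} Let $h_{2k}=t^k/k!$ for $k\ge0$, let all other $h_k$ vanish, and for a partition $\lambda$ put $c_\lambda(t)=\det[h_{\lambda_i-i+j}]$. Below $\lambda$ runs over $\lambda_1\ge\dots\ge\lambda_n\ge0$, and $\ell_j=\lambda_j+n-j$. In $\lambda+k$ each of the $n$ parts is increased by $k$, and in $\lambda\cup\lambda$ each part occurs twice. Let
\[
d_+=n+\tfrac12\beta n(n-1),\qquad d_-=\beta n^2-d_+,\qquad
C_\beta=\frac{(1+\tau)^{d_-/2}(1-\tau)^{d_+/2}}{\prod_{j=1}^n\Gamma(\beta j/2)},
\]
\[
g(\theta_j)=G^{n,0}_{0,n}\Big(\frac{|y|^2}{(1-\tau^2)^n}\,\Big|\,\theta_1,\dots,\theta_n\Big).
\]
The densities of $y$ on the line, the plane and the half line are
\begin{align}
p_1(y)&=\frac{C_1}{|y|}\sum_{\lambda_1\equiv\dots\equiv\lambda_n\ ({\rm mod}\ 2)}(\sgn y)^{\lambda_n}\,c_\lambda(\tau)\;g\Big(\frac{\ell_j+1}2\Big),\label{p1}\\
p_2(y)&=\frac{C_2}{\pi|y|^2}\sum_{k\in\mathbb Z}e^{ik\arg y}\sum_\lambda c_\lambda\Big(\frac\tau2\Big)c_{\lambda+|k|}\Big(\frac\tau2\Big)\;g\Big(\ell_j+1+\frac{|k|}2\Big),\label{p2}\\
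p_4(y)&=\frac{2C_4}{y}\sum_\lambda c_{\lambda\cup\lambda}\Big(\frac\tau2\Big)\;g\big(\lambda_j+2(n-j+1)\big).\label{p4}
\end{align}
The sums converge absolutely and uniformly in $y\neq0$. At $\tau=0$ only the term $\lambda=0$, $k=0$ remains, and one obtains equations (1.6)--(1.8) of \cite{cm}.

\medskip
\noindent{\bf III. Large $n$.} Define $\Phi_n$ by
\begin{equation}\label{Phi}
\langle|y|^s\rangle=M(s)\,(1-\tau^2)^{-s^2/(4\beta)}\Big(\frac{1+\tau}{1-\tau}\Big)^{(2-\beta)s/(4\beta)}\Phi_n(s).
\end{equation}
For fixed $\tau$, $\Phi_n(s)\to1$. Now let $\tau\in[0,1)$ depend on $n$, with $\alpha_n=n(1-\tau^2)$ bounded away from zero. Uniformly on compact subsets of $|\re s|<1$,
\begin{equation}\label{bound}
\Phi_n(s)=1+O(e^{-\alpha_n/6}).
\end{equation}
If $\alpha_n\to\alpha<\infty$, the regime of weak non-hermiticity \cite{fks}, then in the same strip
\begin{equation}\label{cross}
\Phi_n(s)\to\begin{cases}
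F(\frac{s+1}2,\frac s2;\frac\alpha2),&\beta=1,\\[2pt]
F(\frac{s-2}4,\frac s4;\frac\alpha2)\,F(\frac{s+2}4,\frac s4;\frac\alpha2),&\beta=2,\\[2pt]
F(\frac{s-2}4,\frac s4;\alpha),&\beta=4,
\end{cases}
\end{equation}
where
\begin{multline}\label{F}
F(a,b;\omega)=\sum_{N\ge0}\frac1{N!^2}\Big(-\frac{\sin\pi a\,\sin\pi b}{\pi^2}\,e^{-\omega}\Big)^N
\int_{\mathbb R_+^{2N}}\Big(\det\frac1{\omega+u_i+v_j}\Big)^2\\
\times\prod_{i=1}^Ne^{-u_i-v_i}\,\frac{(\omega+u_i)^b(\omega+v_i)^a}{u_i^a\,v_i^b}\,du_i\,dv_i .
\end{multline}
Along every sequence for which (\ref{bound}) is asserted, $(\log|y|-L_n)/\sigma_n$ tends in law to a standard gaussian variable, with
\begin{equation}\label{clt}
L_n=\frac12\sum_{j=1}^n\frac{\Gamma'}{\Gamma}\Big(\frac{\beta j}2\Big)+\frac{2-\beta}{4\beta}\log\frac{1+\tau}{1-\tau},\qquad
\sigma_n^2=\frac1{2\beta}\log\frac n{1-\tau^2}.
\end{equation}
Thus the variance passes from $(\log n)/(2\beta)$ at $\tau=0$ to $(\log n)/\beta$ at weak non-hermiticity. The estimates in III do not cover $\alpha_n\to0$ or $\tau\to-1$.

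Section 2 proves II and I, and section 3 proves III. The determinants $D_m[\varphi_{a,b}]$ are themselves well studied. They are $\tau$-functions of Painlev\'e VI \cite{fw}, and their transition as $\tau\to1$ is governed by Painlev\'e V \cite{cik}. What is new here is their appearance in the law of $\det A$.

\section{Gaussian matrices.}

The hermitian and antihermitian parts of $A$ have $d_+$ and $d_-$ real parameters, so the density of $A$ is
\[
\pi^{-\beta n^2/2}(1+\tau)^{-d_+/2}(1-\tau)^{-d_-/2}\exp\Big(-\frac{\tr A^\dagger A-\tau\re\tr A^2}{1-\tau^2}\Big).
\]
Rescaling the matrix by $\sqrt{1-\tau^2}$ gives
\begin{equation}\label{red}
\langle|y|^s(y/|y|)^k\rangle=C_\beta\,(1-\tau^2)^{ns/2}\,W_k(s),
\end{equation}
\[
W_k(s)=\prod_{j=1}^n\Gamma(\beta j/2)\;\Big\langle|\det X|^s\Big(\frac{\det X}{|\det X|}\Big)^ke^{\tau\re\tr X^2}\Big\rangle .
\]
We evaluate $W_k$ from two classical facts.

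(i) By Gram--Schmidt, $X=UT$. Here $U$ is Haar distributed on the orthogonal, unitary or compact symplectic group $\mathcal K$, and $T$ is independent of $U$ and upper triangular with positive diagonal. The $t_{jj}^2$ are independent gamma variables of parameters $\beta(n-j+1)/2$.

(ii) Let $\pi_\lambda$ be the irreducible polynomial representation of the general linear group with character the Schur function $s_\lambda$. Each representation in the following table is irreducible for the group of invertible real, complex or quaternion matrices. Its space of $\mathcal K$-fixed vectors has dimension one under the stated condition, and dimension zero otherwise (\cite{mac}, chapter VII; see also \cite{fr}, section 2).
\[
\begin{array}{lll}
\beta=1:&\pi_\lambda(X)\,(\sgn\det X)^k,&\text{all }\lambda_j\equiv k\pmod 2;\\[2pt]
\beta=2:&\pi_\lambda(X)\otimes\overline{\pi_\kappa(X)}\;(\det X/|\det X|)^k,\quad&\kappa=\lambda+k;\\[2pt]
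\beta=4:&\pi_\kappa(\hat X),&\kappa=\lambda\cup\lambda\text{ for some }\lambda.
\end{array}
\]

Let $\pi$ be one of these, and let $P=\langle\pi(U)\rangle$ be the projector on its fixed vectors. A highest weight vector $v$ satisfies $\pi(T)v=\chi(T)v$. When $P\ne0$, $\chi(T)$ is respectively $\prod t_{jj}^{\lambda_j}$, $\prod t_{jj}^{2\lambda_j+k}$ or $\prod t_{jj}^{2\lambda_j}$.

The law of $X$ is invariant under left and right multiplication by $\mathcal K$. Hence $E=\langle|\det X|^s\pi(X)\rangle$ satisfies $E=PEP$ and is a multiple of $P$. By (i), $Ev=\langle|\det T|^s\chi(T)\rangle Pv$. If $P\ne0$ then $Pv\ne0$, because the vectors $\pi(UT)v$ span the space and $P\pi(UT)v=\chi(T)Pv$. Therefore $\tr E=\langle|\det T|^s\chi(T)\rangle$ if $P\neq0$, and $\tr E=0$ otherwise. These are the averages of \cite{sk,fr} with a power of the determinant inserted.

The Cauchy and Jacobi--Trudi identities \cite{mac} give
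\[
\exp(t\tr X^2)=\sum_\lambda c_\lambda(t)s_\lambda(X).
\]
We use this with $t=\tau$ for $\beta=1$. We use it with $t=\tau/2$ for both $X$ and $\bar X$ when $\beta=2$, and for $\hat X$ when $\beta=4$. Grouped by degree, the terms are dominated by those of $\exp(|\tau|\tr X^\dagger X)$, so we may average term by term. For $k\ge0$ this gives
\begin{align}
W_k&=\sum_{\lambda_j\equiv k\ ({\rm mod}\ 2)}c_\lambda(\tau)\prod_{j=1}^n\Gamma\Big(\frac{\ell_j+1+s}2\Big),&&\beta=1,\label{W1}\\
W_k&=\sum_\lambda c_\lambda(\tau/2)\,c_{\lambda+k}(\tau/2)\prod_{j=1}^n\Gamma\Big(\ell_j+1+\frac{k+s}2\Big),&&\beta=2,\label{W2}\\
W_0&=\sum_\lambda c_{\lambda\cup\lambda}(\tau/2)\prod_{j=1}^n\Gamma\Big(\lambda_j+2(n-j+1)+\frac s2\Big),&&\beta=4.\label{W4}
\end{align}
For $\beta=2$, complex conjugation of $X$ shows that $W_{-k}=W_k$.

To check convergence, use $\Gamma(p+\frac12)\le\sqrt\pi\,p!$, $\sqrt{(2p)!}\le2^pp!$ and $\Gamma(\ell+1+k/2)^2\le\ell!\,(\ell+k)!$. With $|\lambda|=\sum\lambda_j$, they bound the general terms of the three series by a polynomial in $|\lambda|$ and $k$ times $|\tau|^{|\lambda|/2}$, $|\tau|^{|\lambda|+nk/2}$ and $|\tau|^{|\lambda|}$ respectively.

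On $|y|>0$ the function $2g(\theta_j)/|y|$ is positive, and its moment of order $s$ is $(1-\tau^2)^{ns/2}\prod\Gamma(\theta_j+s/2)$. So (\ref{p1})--(\ref{p4}) converge in $L^1$, and their sums have the transforms (\ref{red}) for imaginary $s$ and all $k$. These transforms determine a measure, so the sums are the densities of $y$. Finally $|\Gamma(\theta+it)|\le\Gamma(\theta)/(1+t^2/(\theta+1)^2)$, and Mellin inversion gives $g(\theta_j)\le\frac12(\theta_1+1)\prod\Gamma(\theta_j)$. The convergence is therefore uniform, and II is proved.

\medskip
\noindent{\bf A determinant identity.} Put $e_j(p)=\tau^{p-j}/(p-j)!$ for $p\ge j$, and $e_j(p)=0$ otherwise. For $\re a,\re b>0$ and $w(\zeta)=\sum w_r\zeta^r$ let
\begin{equation}\label{B}
B_{jk}=\sum_{p,q\ge0}\Gamma(p+a)e_j(p)\;\Gamma(q+b)e_k(q)\;w_{q-p}.
\end{equation}
We shall need $w=\zeta^r$, $w=1-1/\zeta$, and the two expansions of $1/(1-\zeta)$. The binomial series gives
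\[
\sum_p\Gamma(p+a)e_j(p)\zeta^p=\Gamma(a+j)\,\zeta^j(1-\tau\zeta)^{-a-j}.
\]
Hence, on a circle close to $|\zeta|=1$ on which the series $w$ converges,
\[
B_{jk}=\Gamma(a+j)\Gamma(b+k)\oint\frac{\zeta^{j-k}\,w(\zeta)}{(1-\tau\zeta)^{a+j}(1-\tau/\zeta)^{b+k}}\,\frac{d\zeta}{2\pi i\zeta}.
\]
Substitute $\zeta=\zeta(z)=(z+\tau)/(1+\tau z)$. This map preserves the unit disc and fixes the point $1$, and
\[
1-\tau\zeta=\frac{1-\tau^2}{1+\tau z},\qquad1-\frac\tau\zeta=\frac{1-\tau^2}{1+\tau/z},\qquad\frac{d\zeta}\zeta=\frac{1-\tau^2}{\varphi_{1,1}(z)}\frac{dz}z .
\]
We obtain
\begin{equation}\label{Bz}
B_{jk}=\frac{\Gamma(a+j)\Gamma(b+k)}{(1-\tau^2)^{a+b+j+k-1}}\oint(z+\tau)^j(z^{-1}+\tau)^k\,\varphi_{a-1,b-1}(z)\,w(\zeta(z))\,\frac{dz}{2\pi iz}.
\end{equation}
Row and column operations replace $(z+\tau)^j$ by $z^j$ and $(z^{-1}+\tau)^k$ by $z^{-k}$, so that
\begin{equation}\label{key}
\det[B_{jk}]_{j,k=0}^{m-1}=\frac{\prod_{j=0}^{m-1}\Gamma(a+j)\Gamma(b+j)}{(1-\tau^2)^{m(a+b+m-2)}}\;D_m\big[\varphi_{a-1,b-1}(z)\,w(\zeta(z))\big].
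\end{equation}
For $w=1$ this step amounts to Euler's transformation of a hypergeometric function of matrix argument.

From now on the $\ell_i$ are numbered in increasing order, so that $c_\lambda=\det[h_{\ell_i-J}]$ with $J=0,\dots,n-1$. We separate even and odd indices, as is done for hermitian matrices in \cite{mn}.

\medskip
\noindent{\bf Real matrices.} Put $a=(s+1)/2$ and $b=(s+2)/2$. In (\ref{W1}), $\ell=2p$ carries the weight $\Gamma(p+a)$ and $\ell=2q+1$ carries the weight $\Gamma(q+b)$.

Let $n=2m$ and $k=0$. The $\ell_i$ are $2p_1,2q_1+1,\dots,2p_m,2q_m+1$, with
\begin{equation}\label{inter}
p_1\le q_1<p_2\le q_2<\dots<p_m\le q_m ,
\end{equation}
and $c_\lambda=\det[e_j(p_i)]\det[e_j(q_i)]$. For strictly increasing sequences $p$ and $q$, the indicator of (\ref{inter}) is $\det[{\bf 1}(p_i\le q_{i'})]$. Two applications of the Cauchy--Binet formula then give $W_0=\det[B_{jk}]$ with $w=\sum_{r\ge0}\zeta^r$. Now
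\[
\frac1{1-\zeta(z)}=\frac{1+\tau z}{(1-\tau)(1-z)},\qquad
\prod_{j=0}^{m-1}\Gamma(a+j)\Gamma(b+j)=\prod_{j=1}^n\Gamma\Big(\frac{j+s}2\Big).
\]
So (\ref{key}) yields this gamma product times
\[
(1-\tau^2)^{-m(s+m-1/2)}(1-\tau)^{-m}D_m[(1-z)^{-1}\varphi_{a,b-1}].
\]
The powers of $1\pm\tau$ in (\ref{red}) are $(1-\tau^2)^{m(s+m-1/2)}(1-\tau)^m$. They cancel, and (\ref{R1e}) follows.

For $n=2m$ and $k=1$ the order becomes $q_1<p_1\le q_2<\dots<p_m$, with indicator $\det[{\bf 1}(q_{i'}<p_i)]$, and $c_\lambda$ acquires the sign $(-1)^m$. Thus $W_1=\det[B_{jk}]$ with $w=-\sum_{r\ge1}\zeta^{-r}$. This is the expansion of $1/(1-\zeta)$ in $|\zeta|>1$, and the same computation gives (\ref{sign}).

Let $n=2m+1$. The law of $y$ is symmetric because $A$ and $-A$ have the same law. For $k=0$, (\ref{inter}) is followed by $q_m<p_{m+1}$. Using the same indicator with $q_{m+1}=\infty$, we find that $W_0$ is a determinant of order $m+1$. Its rows, for $j=0,\dots,m$, are
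\[
B_{j0},\ \dots,\ B_{j,m-1},\ \ \Gamma(a+j)(1-\tau)^{-a-j},
\]
with $w=\sum_{r\ge0}\zeta^r$. Take the factor $\Gamma(a+j)(1-\tau^2)^{-j}$ out of row $j$. By (\ref{Bz}) the row is then a fixed linear function of the polynomial $(z+\tau)^j$, and its last entry is $(1-\tau)^{-a}$ times the value of this polynomial at $z=1$.

Replace these polynomials by $1,\ z-1,\ z(z-1),\dots,z^{m-1}(z-1)$. Only the first entry of the last column survives. Expanding along that column gives a sign $(-1)^m$, and cancelling $z-1$ against $1/(1-z)$ gives another. Hence
\[
W_0=\prod_{j=1}^n\Gamma\Big(\frac{j+s}2\Big)\,(1-\tau^2)^{-m(s+m+1/2)}(1-\tau)^{-m-a}\,D_m[\varphi_{a,b-1}].
\]
The powers in (\ref{red}) are now $(1-\tau^2)^{(m+1/2)(s+m)}(1-\tau)^{m+1/2}$. The product of all the powers is $(1+\tau)^{s/2}$, which proves (\ref{R1o}).

The change $z\to-z$ shows that $D_m[\varphi_{a,b}]$ is even in $\tau$. This gives the symmetry stated for odd $n$.

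For (\ref{neg}), put $s=0$ in (\ref{sign}). By the residue at $z=1$, each outer coefficient of $\sqrt{1+\tau z}/(1-z)$ is the inner one minus $\sqrt{1+\tau}$. The inner Toeplitz matrix $L$ is lower triangular with unit diagonal. If ${\bf e}$ is the vector of ones, $L^{-1}{\bf e}$ consists of the first $m$ Taylor coefficients of $(1+\tau z)^{-1/2}$. Therefore
\[
\langle\sgn y\rangle=\det\big(L-\sqrt{1+\tau}\,{\bf e}{\bf e}^T\big)=1-\sqrt{1+\tau}\sum_{k<m}\binom{-1/2}k\tau^k,
\]
which is (\ref{neg}).

\medskip
\noindent{\bf Complex matrices.} If $nk$ is odd, $W_k=0$ by the symmetry $A\to-A$. Otherwise, Cauchy--Binet turns (\ref{W2}) into
\[
W_k=\det\Big[\sum_{\ell\ge0}\Gamma\Big(\ell+1+\frac{k+s}2\Big)h_{\ell-J}\,h_{\ell+k-J'}\Big]_{J,J'=0}^{n-1}.
\]
An entry vanishes unless $J'\equiv J+k\pmod2$. The matrix thus splits into two blocks, labelled by the parity $\epsilon=0,1$ of $J$, of orders $m_0=\lceil n/2\rceil$ and $m_1=\lfloor n/2\rfloor$. The rearrangement has the sign $(-1)^{km_1}$. In block $\epsilon$ put
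\[
\gamma=\epsilon+1+\frac{k+s}2,\qquad r=\Big\lfloor\frac{k+\epsilon}2\Big\rfloor,\qquad a=\frac\gamma2,\qquad b=\frac{\gamma+1}2-r,
\]
and take $\re s$ large for the moment. Write $\ell=2p+\epsilon$, $j=\lfloor J/2\rfloor$ and $j'=\lfloor J'/2\rfloor$. Then $h_{\ell-J}=2^{j-p}e_j(p)$ and $h_{\ell+k-J'}=2^{j'-p-r}e_{j'}(p+r)$. The duplication formula reads
\begin{equation}\label{dup}
\Gamma(2p+\gamma)=\pi^{-1/2}\,2^{2p+\gamma-1}\,\Gamma\Big(p+\frac\gamma2\Big)\Gamma\Big(p+\frac{\gamma+1}2\Big).
\end{equation}
So the entry is $\pi^{-1/2}2^{\gamma-1+j+j'-r}B_{jj'}$ with $w=\zeta^r$, and $\zeta(z)^r=z^r\varphi_{-r,r}(z)$.

For either parity of $k$ one has $\sum_\epsilon m_\epsilon(a+b+m_\epsilon-2)=n(s+n)/2$. The powers of $1-\tau^2$ in (\ref{key}) therefore cancel those in (\ref{red}). For $k\ge0$ and $nk$ even we get
\begin{multline}\label{phase}
\Big\langle|y|^s\Big(\frac y{|y|}\Big)^{\pm k}\Big\rangle=\frac{(-1)^{km_1}}{\prod_{j=1}^n\Gamma(j)}\prod_{\epsilon=0,1}\Bigg\{\prod_{j=0}^{m_\epsilon-1}\frac{\Gamma(2j+\gamma)\,\Gamma(j+b)}{2^r\,\Gamma(j+b+r)}\\
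\times D_{m_\epsilon}\big[z^r\varphi_{a-1-r,\,b-1+r}\big]\Bigg\}.
\end{multline}
This extends to $\re s>-2$ by analytic continuation, any singularities of the right side being removable. For $k=0$ it is (\ref{R2}), since $D_m[\varphi_{a,b}]=D_m[\varphi_{b,a}]$ by transposition.

\medskip
\noindent{\bf Quaternion matrices.} Put $\gamma=2+s/2$, $a=\gamma/2$ and $b=(\gamma+1)/2$. The determinant $c_{\lambda\cup\lambda}$ has order $2n$. Its rows come in pairs $h_{\ell-J}$, $h_{\ell+1-J}$, with $\ell=\lambda_j+2(n-j)$, and in (\ref{W4}) each pair has the weight $\Gamma(\ell+\gamma)$.

Exchanging two pairs leaves the determinant unchanged, and overlapping pairs make it vanish. We may thus sum over all $n$-tuples of $\ell\ge0$ and divide by $n!$. De Bruijn's formula \cite{db} gives $W_0={\rm Pf}\,[Q_{JJ'}]_{J,J'=0}^{2n-1}$, with
\[
Q_{JJ'}=\sum_{\ell\ge0}\Gamma(\ell+\gamma)\,(h_{\ell-J}h_{\ell+1-J'}-h_{\ell-J'}h_{\ell+1-J}).
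\]
This vanishes when $J\equiv J'\pmod 2$, so $W_0=\det[Q_{2j,2k+1}]_{j,k=0}^{n-1}$. Put $\ell=2q$ in the first term and $\ell=2q+1$ in the second. By (\ref{dup}),
\begin{multline*}
Q_{2j,2k+1}=\frac{2^{\gamma-1+j+k}}{\sqrt\pi}\sum_{q\ge0}\Gamma(q+b)e_k(q)\\
\times\big[\Gamma(q+a)e_j(q)-\Gamma(q+1+a)e_j(q+1)\big].
\end{multline*}
The sum is $B_{jk}$ with $w=1-1/\zeta=(1-\tau)(1-1/z)/(1+\tau/z)$. By (\ref{key}) and (\ref{dup}),
\[
W_0=\prod_{j=1}^n\Gamma\Big(2j+\frac s2\Big)\,(1-\tau^2)^{-n(s/2+n+1/2)}(1-\tau)^n\,D_n\big[(1-1/z)\,\varphi_{\frac s4,\frac{s-2}4}\big].
\]
Since $d_\pm=2n^2\mp n$, the powers again cancel those in (\ref{red}). Transposing the Toeplitz matrix gives (\ref{R4}), and I is proved.

\section{Large $n$ for elliptic matrices.}

Every determinant in (\ref{R1o})--(\ref{R4}) is of the form $D_m[f_+f_-]$, with
\[
f_+=(1-z)^\eta(1+\tau z)^a,\qquad f_-=(1+\tau/z)^b,\qquad\eta\in\{-1,0,1\}.
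\]
We use the formula of Geronimo--Case and Borodin--Okounkov \cite{bo}. Suppose that $\log f_+$ is analytic on and inside a circle centred at $0$, that $\log f_-$ is analytic on and outside it, and that $f_+(0)=f_-(\infty)=1$. Then
\begin{equation}\label{BO}
D_m[f_+f_-]=Z\det(1-K)_{\ell^2\{m,m+1,\dots\}},\qquad K_{ij}=\sum_{r\ge1}U_{i+r}V_{j+r},
\end{equation}
where $U_k=(f_-/f_+)_k$, $V_k=(f_+/f_-)_{-k}$ and $\log Z=\sum_{k\ge1}k(\log f_+)_k(\log f_-)_{-k}$.

We take the circle $|z|=\rho$ with $|\tau|<\rho<1$. Rescaling it to the unit circle replaces $K_{ij}$ by the trace class matrix $\rho^{i-j}K_{ij}$, which has the same Fredholm series. Here
\[
Z=(1-\tau^2)^{-ab}(1+\tau)^{-\eta b}.
\]
Inserting these values in (\ref{R1o})--(\ref{R4}) gives the explicit factors of (\ref{Phi}). So $\Phi_n$ is the product of the one or two Fredholm determinants. For fixed $\tau$ they tend to $1$.

Now let $0<\tau<1$, and let $s$ lie in a compact subset of $|\re s|<1$. The real parts $a'$, $b'$ of $a$, $b$ then lie in a compact subset of $(-1,1)$. Put $\delta=1-\tau^2$ and $\omega=m\delta$. We may assume $m\ge4$, and $\omega\ge\alpha_n/3$ is bounded below. The constants $C$ are independent of $n$ and $\tau$.

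Push the contours defining $U_k$ and $V_k$ onto the cut $(-\infty,-1/\tau]$, after replacing $z$ by $1/z$ for $V_k$. For $k\ge2$ this gives
\[
U_k=\int\xi^{k-1}d\mu(\xi),\qquad V_k=\int\xi^{k-1}d\nu(\xi).
\]
With $\xi=-\tau x$ and $0<x<1$, the measures are
\begin{align*}
d\mu&=-\tau\,\frac{\sin\pi a}\pi\,x^a(1-x)^{-a}(1-\tau^2x)^b\Big(\frac{\tau x}{1+\tau x}\Big)^\eta dx,\\
d\nu&=-\tau\,\frac{\sin\pi b}\pi\,x^b(1-x)^{-b}(1-\tau^2x)^a(1+\tau x)^\eta\,dx .
\end{align*}
When $\eta=1$ the pole at $z=1$ adds to $\mu$ an atom at $\xi=1$, of mass $(1+\tau)^{b-a}=\sqrt{1+\tau}$.

It follows that $K_{ij}=\iint\xi^i\xi'^j(1-\xi\xi')^{-1}d\mu(\xi)\,d\nu(\xi')$. Applying the Cauchy--Binet formula, in its integral and discrete forms, to the Fredholm series gives
\begin{equation}\label{ff}
\det(1-K)=\sum_{N\ge0}\frac{(-1)^N}{N!^2}\int\Big(\det\frac1{1-\xi_i\xi'_j}\Big)^2\prod_{i=1}^N(\xi_i\xi'_i)^m\,d\mu(\xi_i)\,d\nu(\xi'_i).
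\end{equation}

Leave the atom aside first. The entry $1/(1-\xi\xi')$ is the scalar product of the sequences $(\xi^r)_{r\ge0}$ and $(\xi'^r)_{r\ge0}$. By Gram's inequality the squared determinant is at most $\prod_i(1-\xi_i^2)^{-1}(1-\xi_i'^2)^{-1}$. The $N$-th term is therefore at most $(I_\mu I_\nu)^N/N!^2$ in modulus, where
\[
I_\mu=\int_{-\tau}^0\frac{|\xi|^m}{1-\xi^2}\,d|\mu|
\]
and $I_\nu$ is defined likewise. Put $x=1-u/m$. Then
\[
x^{m-2}\le e^{-u/2},\qquad\delta\le1-\tau^2x\le\delta\,(1+u/\omega),\qquad1-\xi^2\ge\delta .
\]
As a function of $u$, the integrand of $I_\mu$ is thus at most
\begin{equation}\label{dom}
C\,\tau^m\,\delta^{b'-1}m^{a'-1}\;e^{-u/2}u^{-a'}(1+u).
\end{equation}
The same bound holds for $I_\nu$ with $a'$ and $b'$ exchanged. Since $\tau^{2m}\le e^{-\omega}$ and $a'+b'<2$,
\[
I_\mu I_\nu\le C\,\tau^{2m}\omega^{a'+b'-2}\le Ce^{-\omega}.
\]

The atom occurs only for $\beta=4$, where $b-a=1/2$ and $a'<0$. At most one $\xi_i$ can equal $1$, since otherwise two rows coincide. Expand the determinant along that row. Its entries $1/(1-\xi'_j)$ lie in $(0,1]$, so the squared determinant is at most $N$ times the sum of the $N$ squared minors. Gram's inequality applies to each minor. The part of the $N$-th term containing the atom is therefore at most
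\[
\frac{\sqrt2\,N^3}{N!^2}\,(I_\mu I_\nu)^{N-1}\int|\xi|^m\,d|\nu| .
\]
The last integral is bounded by $C\tau^m\delta^{a'}m^{b'-1}\le Ce^{-\omega/2}m^{-1/2}$.

Summing over $N$, we get $\det(1-K)=1+O(e^{-\omega/2})$. This proves (\ref{bound}); the case $\tau=0$ is trivial.

Suppose next that $\omega$ has a finite limit. The atom contributes $O(m^{-1/2})$. In the remaining terms put $\xi_i=-\tau(1-u_i/m)$ and $\xi'_j=-\tau(1-v_j/m)$. Then
\[
m(1-\xi_i\xi_j')\to\omega+u_i+v_j,\qquad(\xi_i\xi'_i)^m\to e^{-\omega-u_i-v_i}.
\]
The two factors with exponent $\eta$ tend to $2^{-\eta}$ and $2^\eta$, and the powers of $m$ cancel. By (\ref{dom}) the convergence is dominated, both in the integrals and in the sum over $N$. So (\ref{ff}) tends to $F(a,b;\omega)$. The limit of $\omega$ is $\alpha/2$ for $\beta=1,2$ and $\alpha$ for $\beta=4$, which proves (\ref{cross}).

Finally, $\Phi_n$ is analytic and uniformly bounded in $|s|\le1/2$, and $\Phi_n(0)=1$. Hence $\Phi_n(s)=1+O(s)$ uniformly in $n$. By (\ref{M}), the third derivative of $\log M$ is uniformly bounded in this disc, and $(\log M)''(0)=(\log n)/(2\beta)+O(1)$. Equation (\ref{Phi}) now gives
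\[
\langle|y|^s\rangle=\exp\big(sL_n+\tfrac12s^2\sigma_n^2\big)\,(1+O(s)).
\]
Taking $s=it/\sigma_n$ proves the central limit theorem, and with it III.

\medskip
\noindent{\bf Hermitian matrices.} For $\re s>0$ the moment $\langle|y|^s\rangle$ is continuous on $-1\le\tau\le1$. So I also determines the hermitian and antihermitian cases as limits. At $\tau=1$ and $\re(a+b)>-1$ one has \cite{bs}
\[
D_m[\varphi_{a,b}]=\prod_{j=1}^m\frac{\Gamma(j)\,\Gamma(j+a+b)}{\Gamma(j+a)\,\Gamma(j+b)} .
\]
With (\ref{dup}), equations (\ref{R2}) and (\ref{R1o}) become
\begin{align*}
\langle|y|^s\rangle&=2^{ns/2}\prod_{j=1}^n\frac{\Gamma(\frac{s+1}2+\lfloor j/2\rfloor)}{\Gamma(\frac12+\lfloor j/2\rfloor)},&&\beta=2,\\
\langle|y|^s\rangle&=2^{s/2}\,\frac{\Gamma(\frac{s+1}2)}{\Gamma(\frac12)}\prod_{j=1}^m\frac{\Gamma(j+s+\frac12)}{\Gamma(j+\frac12)},&&\beta=1,\ n=2m+1 .
\end{align*}
Up to the scale of the matrix, these are the formulas of Mehta and Normand \cite{mn} and of Delannay and Le Ca\"er \cite{dl}.

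\begin{thebibliography}{99}
\bibitem{ell} V. L. Girko, Theory Probab. Appl. 30 (1986) 677; H.-J. Sommers, A. Crisanti, H. Sompolinsky and Y. Stein, Phys. Rev. Lett. 60 (1988) 1895.
\bibitem{cm} G. M. Cicuta and M. L. Mehta, Probability density of determinants of random matrices, J. Phys. A 33 (2000) 8029; cond-mat/0011136.
\bibitem{mn} M. L. Mehta and J.-M. Normand, J. Phys. A 31 (1998) 5377.
\bibitem{dl} R. Delannay and G. Le Ca\"er, Phys. Rev. E 62 (2000) 1526.
\bibitem{bl} F. Bornemann and M. La Croix, Random Matrices Theory Appl. 4 (2015) 1550009.
\bibitem{mw} M. L. Mehta and R. Wang, Commun. Math. Phys. 214 (2000) 227; M. L. Mehta, Random Matrices, 3rd ed., Elsevier (2004), chapter 26.
\bibitem{av} G. Akemann and G. Vernizzi, Nucl. Phys. B 660 (2003) 532; G. Akemann and F. Basile, Nucl. Phys. B 766 (2007) 150.
\bibitem{kiv} P. Kivimae, Moments of characteristic polynomials of non-symmetric random matrices, arXiv:2410.07478.
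\bibitem{by} S.-S. Byun and E. Yoo, arXiv:2502.02948; S.-S. Byun, M. Yang and E. Yoo, arXiv:2605.29594.
\bibitem{sk} H.-J. Sommers and B. A. Khoruzhenko, J. Phys. A 42 (2009) 222002.
\bibitem{fr} P. J. Forrester and E. M. Rains, J. Phys. A 42 (2009) 385205; arXiv:0907.0287.
\bibitem{fks} Y. V. Fyodorov, B. A. Khoruzhenko and H.-J. Sommers, Phys. Lett. A 226 (1997) 46.
\bibitem{fw} P. J. Forrester and N. S. Witte, Nagoya Math. J. 174 (2004) 29.
\bibitem{cik} T. Claeys, A. Its and I. Krasovsky, Duke Math. J. 160 (2011) 207; arXiv:1004.3696.
\bibitem{mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford (1995).
\bibitem{db} N. G. de Bruijn, J. Indian Math. Soc. 19 (1955) 133.
\bibitem{bo} J. S. Geronimo and K. M. Case, J. Math. Phys. 20 (1979) 299; A. Borodin and A. Okounkov, Integral Equations Operator Theory 37 (2000) 386; E. L. Basor and H. Widom, ibid. 397.
\bibitem{bs} A. B\"ottcher and B. Silbermann, J. Funct. Anal. 63 (1985) 178.
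\end{thebibliography}

\end{document}
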